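\documentclass[a4paper, oneside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\graph}[1]{{\mathcal{#1}}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\foll}{\omega}

\begin{document}

\title{Slowly Growing Follower Set Sequences and Canonical Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We settle a conjecture of French, Ormes and Pavlov, according to which a subshift is sofic if, for some $n$, its words of length $n$ have at most $n$ follower sets. The conjecture was known for $n\leq 3$, and we show that it fails for every $n\geq 4$. We also determine the correct exponent: the least possible number of follower sets of words of length $n$ in a non-sofic subshift lies between $(2-o(1))\sqrt{n/\log_2 n}$ and $\lceil 2\sqrt{n}\,\rceil$. The previous lower bound was logarithmic. The new one is based on geodesics in a canonical cover. Finally, we construct non-sofic mixing synchronized subshifts which violate the conjecture for all large $n$.
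\end{abstract}

\noindent\textbf{Keywords:} follower sets, sofic subshifts, half-synchronized subshifts, Fischer graphs, Morse--Hedlund theorem

\section{Introduction}

The follower set of a word $w$ in a subshift $X$ records everything that may be written after $w$, and $X$ is sofic precisely when it has finitely many follower sets. Let $f_X(n)$ be the number of follower sets of words of length exactly $n$. By the theorem of Morse and Hedlund~\cite{MH38}, a subshift is finite as soon as it has at most $n$ words of length $n$ for a single $n$. One may ask in the same way how small a single value $f_X(n)$ has to be in order to force soficity.

Ormes and Pavlov~\cite{OP16} answered the corresponding question for extender sets, the two-sided version of follower sets: having at most $n$ of them at some length $n$ implies soficity. French, Ormes and Pavlov~\cite{FOP16} conjectured that likewise $X$ is sofic whenever $f_X(n)\leq n$ for some $n$. They proved this for $n\leq 3$ and for a class of coded subshifts. For arbitrary $X$ and $n$ they showed that $f_X(n)\leq\log_2(n+1)$ implies soficity, and to our knowledge this has remained the best general bound. One difficulty is that $f_X$ need not be monotone~\cite{Fre16}, since the follower set of a short word need not belong to any longer word.

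Our use of geodesics follows Kopra's work on direct prime subshifts~\cite{Kop21}. There non-soficity is used in a geometric form: the Fischer graph of a non-sofic half-synchronized subshift contains an infinite geodesic. We use geodesics for counting. A geodesic passes through pairwise distinct follower sets, so it gives a lower bound on $f_X(n)$ provided that its vertices belong to words of length exactly $n$. This holds when the geodesic starts from a short half-synchronizing word. A general subshift has no such word, and we produce a substitute by studying pairs of words with a longest possible common suffix.

The resulting criterion is Theorem~\ref{crit}: if $f_X(n)=m$ and
\[n\geq\binom{m}{2}\lceil\log_2 m\rceil+m,\]
then $X$ is sofic. The criterion of~\cite{FOP16} requires $n\geq 2^m-1$ instead. For a non-sofic half-synchronized subshift the geodesic alone gives $f_X(n)\geq n-C$ with a constant $C$ depending on $X$ (Theorem~\ref{halfThm}).

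These proofs also show where to look for counterexamples: the entrance to an infinite geodesic should be recognizable only from a long word. In Theorem~\ref{sqrtThm} we construct for every $n$ a non-sofic subshift with $f_X(n)\leq\lceil 2\sqrt n\,\rceil$. This disproves the conjecture for every $n\geq 4$, that is, at every length left open in~\cite{FOP16}. Together with the criterion it determines the true threshold up to a factor of order $\sqrt{\log n}$, which we have not been able to remove (Corollary~\ref{mainCor}). These subshifts are not transitive, but transitivity does not rescue the conjecture. In Theorem~\ref{mixThm} we construct for every $d$ a non-sofic mixing synchronized binary subshift with $f_X(n)\leq n-d$ for all large $n$.

\section{Preliminaries}

We begin by fixing notation. For background on symbolic dynamics we refer to~\cite{LM95}.

Throughout, $A$ is a finite alphabet and $\N=\{0,1,2,\dots\}$. We write $A^*$ for the set of finite words over $A$, $\epsilon$ for the empty word and $\abs{w}$ for the length of $w$. If $u\in A^*$ and $K\subseteq A^*$, then
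\[uK=\{uv\mid v\in K\},\qquad u^{-1}K=\{v\in A^*\mid uv\in K\}.\]
A \emph{subshift} is a nonempty closed shift-invariant set $X\subseteq A^\Z$. Its \emph{language} $L(X)$ consists of $\epsilon$ and the words $x[i,j]=x[i]\cdots x[j]$ with $x\in X$, and $L^n(X)$ is the set of those of length $n$.

\begin{definition}
The \emph{follower set} of $w\in L(X)$ is $\foll_X(w)=w^{-1}L(X)$. For $n\geq 1$ we put
\[\Omega_n(X)=\{\foll_X(w)\mid w\in L^n(X)\},\qquad f_X(n)=\abs{\Omega_n(X)}.\]
The subshift $X$ is \emph{sofic} if it has only finitely many follower sets in total.
\end{definition}

We omit the subscript of $\foll_X$ when there is only one subshift under discussion. Follower sets are often defined using right-infinite continuations. Each version determines the other, so $f_X$ does not depend on this choice. The following facts are immediate.
\begin{itemize}
\item[(F1)] If $vw\in L(X)$, then $\foll(vw)\subseteq\foll(w)$.
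\item[(F2)] For every $n\geq1$, the union of the sets in $\Omega_n(X)$ is $L(X)$.
\item[(F3)] If $wu\in L(X)$, then $\foll(wu)=u^{-1}\foll(w)$.
\end{itemize}

\begin{definition}
A subshift $X$ is \emph{transitive} if any $u,v\in L(X)$ can be joined into a word $uwv\in L(X)$. It is \emph{mixing} if for any $u,v\in L(X)$ the joining word $w$ can be given every sufficiently large length.
\end{definition}

\begin{definition}[\cite{FF92}]
A word $w\in L(X)$ is \emph{synchronizing} if $\foll(vw)=\foll(w)$ whenever $vw\in L(X)$. It is \emph{half-synchronizing} if it is a suffix of a left-infinite sequence whose set of subwords is $L(X)$ and whose suffixes of length at least $\abs{w}$ all have follower set $\foll(w)$. A transitive subshift with such a word is called \emph{synchronized} or \emph{half-synchronized}, respectively.
\end{definition}

In a transitive subshift every synchronizing word is half-synchronizing.

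\section{Canonical Covers}

The \emph{follower graph} $\graph{G}_X$ has the follower sets of $X$ as its vertices. It has an edge labeled $a\in A$ from $K$ to $a^{-1}K$ whenever $a\in K$. By (F3), the vertices reachable from $\foll(w)$ are the sets $\foll(wu)$ with $wu\in L(X)$. If $X$ is half-synchronized and $w$ is half-synchronizing, this reachable part is the \emph{Fischer graph} of $X$, see~\cite{FF92,Kop21}.

\begin{definition}
A finite path in a directed graph is a \emph{geodesic} if no shorter path has the same initial and terminal vertex. A vertex is \emph{deep} if infinitely many vertices are reachable from it.
\end{definition}

The vertices of a geodesic are pairwise distinct. Out-degrees in $\graph{G}_X$ are finite, so geodesics of every length start from each deep vertex. Non-sofic subshifts have many deep vertices.

\begin{lemma}\label{deepLemma}
Let $X$ be a non-sofic subshift.
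\begin{enumerate}
\item If $L(X)=K_1\cup\dots\cup K_s$ for vertices $K_i$ of $\graph{G}_X$, then some $K_i$ is deep.
\item If $X$ is transitive, then every vertex of $\graph{G}_X$ is deep.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $\foll(u)=u^{-1}K_1\cup\dots\cup u^{-1}K_s$ for every $u\in L(X)$, and each nonempty term is a vertex reachable from some $K_i$. If no $K_i$ were deep, there would be only finitely many such unions and $X$ would be sofic.

In the second case fix $w\in L(X)$. By transitivity and (F1), every $\foll(u)$ is the union of the sets $\foll(wvu)$ over all $v$ with $wvu\in L(X)$. These are reachable from $\foll(w)$, and we conclude as before.
\end{proof}

The vertices of a geodesic need not lie in $\Omega_n(X)$. The next definition isolates the property of half-synchronizing words which ensures that they do.

\begin{definition}
A word $v\in L(X)$ is \emph{$n$-stable} if it is a suffix of some $w\in L^n(X)$ with $\foll(w)=\foll(v)$.
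\end{definition}

\begin{lemma}\label{geoLemma}
If $v$ is $n$-stable and $\foll(v)$ is deep, then $f_X(n)\geq n-\abs{v}+1$.
\end{lemma}
\begin{proof}
Let $w\in L^n(X)$ have suffix $v$ and satisfy $\foll(w)=\foll(v)$. Take a geodesic of length $n-\abs{v}$ starting from $\foll(v)$. It has $n-\abs{v}+1$ distinct vertices, each of the form $\foll(vu)$ with $\abs{vu}\leq n$. For such a $u$ we have $wu\in L(X)$. Let $w'$ be the suffix of $wu$ of length $n$. Then $vu$ is a suffix of $w'$, so (F1) gives
\[\foll(wu)\subseteq\foll(w')\subseteq\foll(vu).\]
The outer two sets are equal by (F3). Hence $\foll(vu)=\foll(w')\in\Omega_n(X)$.
\end{proof}

\section{A Sufficient Criterion for Soficity}

Our aim is now to show that a small value of $f_X(n)$ forces the existence of short $n$-stable words. For this section fix a subshift $X$ and an integer $n\geq 1$, and put
\[m=f_X(n),\qquad N=\binom{m}{2},\qquad D=N\lceil\log_2 m\rceil.\]

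\begin{definition}
A nonempty set $Y\subseteq A^*$ is \emph{coherent} if $Y\subseteq\foll(w)$ for some $w\in L^n(X)$.
\end{definition}

The following lemma is modeled on the classical pigeonhole argument on pairs of states, which for example bounds the memory of a shift of finite type in terms of the size of its Fischer graph (\cite{LM95}, Section~3.4). That argument does not apply directly, because edges of $\graph{G}_X$ may lead out of $\Omega_n(X)$. Instead of following a pair of paths, we therefore choose an extremal pair anew at each step.

\begin{lemma}\label{mergeLemma}
Let $z$ be a word of length $N$ and let $Y_1,Y_2\subseteq A^*$. If $zY_1$ and $zY_2$ are coherent, then $Y_1\cup Y_2$ is coherent.
\end{lemma}
\begin{proof}
For $0\leq p\leq N$ let $z_p$ be the word obtained by deleting the first $p$ symbols of $z$. Call $(w_1,w_2)\in L^n(X)\times L^n(X)$ a \emph{$p$-pair} if
\[z_pY_1\subseteq\foll(w_1)\quad\text{and}\quad z_pY_2\subseteq\foll(w_2).\]
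This condition depends only on $\foll(w_1)$ and $\foll(w_2)$. By assumption there is a $0$-pair.

Let $(w_1,w_2)$ be a $p$-pair with $p<N$, and write $z_p=az_{p+1}$ with $a\in A$. Since $Y_i$ is nonempty, $w_ia\in L(X)$. If $w_i'$ is the suffix of $w_ia$ of length $n$, then $z_{p+1}Y_i\subseteq\foll(w_ia)\subseteq\foll(w_i')$, so $(w_1',w_2')$ is a $(p+1)$-pair. Thus $p$-pairs exist for every $p$. Let $c_p\leq n$ be the greatest length of a common suffix of the two words of a $p$-pair. The construction just given shows that
\[c_{p+1}\geq\min\{c_p+1,n\}.\]

If $c_N=n$, there is an $N$-pair of the form $(w,w)$. Since $z_N=\epsilon$, we get $Y_1\cup Y_2\subseteq\foll(w)$ and we are done. Suppose instead that $c_N<n$. Then
\[c_0<c_1<\dots<c_N<n.\]
For each $p$ choose a $p$-pair $(w_{p,1},w_{p,2})$ with a common suffix of length $c_p$. Its two follower sets are different, since otherwise $(w_{p,1},w_{p,1})$ would be a $p$-pair and $c_p$ would equal $n$. The set $\Omega_n(X)$ has only $N$ subsets of size two, so there are $p<q$ with
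\[\{\foll(w_{p,1}),\foll(w_{p,2})\}=\{\foll(w_{q,1}),\foll(w_{q,2})\}.\]
Then one of $(w_{q,1},w_{q,2})$ and $(w_{q,2},w_{q,1})$ is a $p$-pair. This gives $c_p\geq c_q$, which is impossible.
\end{proof}

By iterating, each further $N$ symbols allow us to handle twice as many continuations at once.

\begin{lemma}\label{doubleLemma}
Let $d\in\N$ and $v\in L^{dN}(X)$. Every nonempty $Y\subseteq\foll(v)$ with $\abs{Y}\leq 2^d$ is coherent.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$ the claim follows from (F2). For $d>0$ write $v=v'z$ with $\abs{z}=N$, and write $Y=Y_1\cup Y_2$ with $1\leq\abs{Y_i}\leq 2^{d-1}$. Then $zY_i\subseteq\foll(v')$, so both sets $zY_i$ are coherent by the induction hypothesis. Now apply Lemma~\ref{mergeLemma}.
\end{proof}

\begin{lemma}\label{stableLemma}
Assume that $D\leq n$. Every element of $\Omega_n(X)$ which is maximal under inclusion is the follower set of an $n$-stable word of length $D$.
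\end{lemma}
\begin{proof}
We first show that $\foll(v)$ is coherent for every $v\in L^D(X)$. If not, choose for each $K\in\Omega_n(X)$ a word $y_K\in\foll(v)\setminus K$. These words form a subset of $\foll(v)$ which has at most $m$ elements and is not coherent. This contradicts Lemma~\ref{doubleLemma} with $d=\lceil\log_2 m\rceil$.

Now let $w\in L^n(X)$ be such that $\foll(w)$ is maximal in $\Omega_n(X)$, and let $v$ be the suffix of $w$ of length $D$. By (F1) and the previous paragraph, $\foll(w)\subseteq\foll(v)\subseteq K$ for some $K\in\Omega_n(X)$. Maximality gives $\foll(w)=\foll(v)$.
\end{proof}

We can now combine short stable words with geodesics.

\begin{theorem}\label{crit}
Let $X$ be a subshift, $n\geq1$ and $m=f_X(n)$. If
\[n\geq\binom{m}{2}\lceil\log_2 m\rceil+m,\]
then $X$ is sofic.
\end{theorem}
\begin{proof}
The hypothesis says that $n\geq D+m$. Suppose that $X$ is not sofic. By (F2) the maximal elements of $\Omega_n(X)$ cover $L(X)$, so one of them is deep by Lemma~\ref{deepLemma}. By Lemma~\ref{stableLemma} it is the follower set of an $n$-stable word of length $D$. Lemma~\ref{geoLemma} then gives $m\geq n-D+1\geq m+1$, which is absurd.
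\end{proof}

\section{Follower Sets in Well Known Classes of Subshifts}

In a half-synchronized subshift one word is $n$-stable for all large $n$. A geodesic in the Fischer graph then gives the conjectured bound up to an additive constant.

\begin{theorem}\label{halfThm}
Let $X$ be a non-sofic half-synchronized subshift with a half-synchronizing word $w$. Then $f_X(n)\geq n-\abs{w}+1$ for every $n\geq 1$.
\end{theorem}
\begin{proof}
There is nothing to prove if $n<\abs{w}$. Otherwise $w$ is $n$-stable, and $\foll(w)$ is deep by Lemma~\ref{deepLemma}. Apply Lemma~\ref{geoLemma}.
\end{proof}

In the Dyck shifts and in the non-sofic beta-shifts the empty word is half-synchronizing (see Section~5 of~\cite{Kop21}). These subshifts therefore satisfy the conjectured inequality $f_X(n)\geq n+1$. The same proof gives this inequality for any non-sofic subshift in which some word of length $n$ can be followed by every word of the language. We will see in Theorem~\ref{mixThm} that in general the loss of $\abs{w}$ is necessary, up to an additive error of $3$.

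\section{New Classes of Subshifts with Few Follower Sets}

Both of our constructions hide a non-sofic part of the subshift behind a sofic part which permits more continuations. In the first one, a cycle of length $k$ and a counter with $j$ states delay the appearance of the non-sofic part for $jk$ steps.

\begin{definition}
Fix a sequence $s\in\{0,2\}^\N$ which begins with $2$ and is not eventually periodic. For $j,k\geq1$ let $Z_j\subseteq\{0,1,2\}^\Z$ be the subshift of configurations with fewer than $j$ occurrences of $1$. Let
\[y=\cdots(10^{k-1})(10^{k-1})(10^{k-1})\,s,\]
where $s$ starts at coordinate $0$. We define $X_{j,k}$ to be the union of $Z_j$ and the orbit closure of $y$.
\end{definition}

Thus a word belongs to $L(X_{j,k})$ precisely if it occurs in $y$ or contains fewer than $j$ ones. The ones of $y$ are at the coordinates $-k,-2k,-3k,\dots$.

\begin{lemma}\label{counterLemma}
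The subshift $X=X_{j,k}$ is not sofic, and $f_X(\ell)\leq j+k$ for $1\leq\ell\leq jk$.
\end{lemma}
\begin{proof}
For $i\geq0$ the word $w_i=y[-jk,i]$ contains $j$ ones, so it is not in $L(Z_j)$. It occurs only once in $y$. Indeed, it begins with $1$, so any occurrence starts at a negative coordinate, and then its first $2$ must be at coordinate $0$. Hence $\foll_X(w_i)$ is the set of prefixes of $y[i+1]y[i+2]\cdots$. These sets are pairwise distinct because $s$ is not eventually periodic, so $X$ is not sofic.

Let $1\leq\ell\leq jk$. At most $k$ words of length $\ell$ occur in the periodic configuration $\cdots(10^{k-1})(10^{k-1})\cdots$, and they contribute at most $k$ follower sets. Let $w$ be any other word of $L^\ell(X)$. An occurrence of $w$ in $y$ must end at a nonnegative coordinate, so it starts at a coordinate greater than $-jk$. Only $j-1$ ones of $y$ have such coordinates. Therefore every word $wu$ which occurs in $y$ already belongs to $L(Z_j)$. It follows that $w\in L(Z_j)$ and $\foll_X(w)=\foll_{Z_j}(w)$. This set is determined by the number of ones in $w$, which takes at most $j$ values.
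\end{proof}

\begin{theorem}\label{sqrtThm}
For every $n\geq1$ there is a non-sofic subshift $X\subseteq\{0,1,2\}^\Z$ with $f_X(\ell)\leq\lceil2\sqrt n\,\rceil$ for all $1\leq\ell\leq n$. In particular, for every $n\geq4$ there is a non-sofic subshift with $f_X(n)\leq n$.
\end{theorem}
\begin{proof}
Let $t=\lceil2\sqrt n\,\rceil$, $j=\lfloor t/2\rfloor$ and $k=\lceil t/2\rceil$. Then $j+k=t$ and $jk=\lfloor t^2/4\rfloor\geq n$, so $X_{j,k}$ has the required properties by Lemma~\ref{counterLemma}. For $n\geq4$ we have $t\leq n$.
\end{proof}

The smallest counterexample in this family is $X_{2,2}$. Its four follower sets at length $4$ belong to the word $0101$, the word $1010$, the words with no $1$ and the words with exactly one $1$.

Together with the criterion, this determines the exponent of the threshold.

\begin{corollary}\label{mainCor}
Let $g(n)$ be the minimum of $f_X(n)$ over all non-sofic subshifts $X$ on finite alphabets. Then, as $n\to\infty$,
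\[(2-o(1))\sqrt{\frac{n}{\log_2 n}}\leq g(n)\leq\lceil2\sqrt n\,\rceil.\]
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{sqrtThm}. It implies that $g(n)=o(n)$ and $\lceil\log_2 g(n)\rceil\leq\frac12\log_2n+O(1)$. By Theorem~\ref{crit},
\[n<\frac{g(n)^2}{2}\left(\frac12\log_2n+O(1)\right)+g(n),\]
and the lower bound follows.
\end{proof}

The counter in $X_{j,k}$ can never be reset, and this is what prevents transitivity. In the second construction the information is instead hidden in the lengths of runs of zeros. The non-sofic part is a ray with edges back to a fixed vertex, as in the Fischer graph of an $S$-gap shift~\cite{Kop21}.

\begin{definition}
Fix $k\geq4$ and a set $S\subseteq\N$ whose characteristic sequence is not eventually periodic. The labeled graph $\graph{H}_k$ has the vertices $q_0,\dots,q_{k+3}$ and $r_0,r_1,r_2,\dots$ and the following edges:
\begin{itemize}
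\item $q_i\to q_{i+1}$ labeled $0$, for $0\leq i\leq k+2$;
\item $q_{k-1}\to q_0$, $q_k\to r_0$, $q_{k+1}\to q_0$ and $q_{k+3}\to q_1$, all labeled $1$;
\item $r_i\to r_{i+1}$ for $i\in\N$, labeled so that the ray starting at $r_0$ reads $(0^{k+1}1)(0^{k+1}1)\cdots$;
\item $r_{t(k+2)+k-1}\to q_0$ labeled $1$, for $t\in S$.
\end{itemize}
We define $W_k\subseteq\{0,1\}^\Z$ to be the subshift whose language consists of the labels of finite paths in $\graph{H}_k$.
\end{definition}

\begin{figure}
\centering
\begin{tikzpicture}[auto,>=stealth,font=\small]
\foreach \i in {0,...,7}
  \node[circle,draw,inner sep=2pt] (q\i) at (1.4*\i,0) {$q_{\i}$};
\foreach \i in {0,...,6}
  \node[circle,draw,inner sep=2pt] (r\i) at (9.8-1.4*\i,-2) {$r_{\i}$};
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7}
  \draw[->] (q\i) to node[above] {$0$} (q\j);
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5}
  \draw[->] (r\i) to node[below] {$0$} (r\j);
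\draw[->] (r5) to node[below] {$1$} (r6);
\draw[->] (q3) to[bend right=35] node[above] {$1$} (q0);
\draw[->] (q5) to[bend right=50] node[above] {$1$} (q0);
\draw[->] (q7) to[bend right=50] node[above] {$1$} (q1);
\draw[->] (q4) to node[above] {$1$} (r0);
\draw[->,dashed] (r3) to node[above] {$1$} (q0);
\node at (0.4,-2) {$\cdots$};
\end{tikzpicture}
\caption{A part of $\graph{H}_4$. The dashed edge is present when $0\in S$.}
\label{Hfig}
\end{figure}

The case $k=4$ is shown in Figure~\ref{Hfig}. The graph is strongly connected because $S$ is infinite, so $W_k$ is well defined. Edges leaving the same vertex have different labels. For a vertex $v$ let $\foll(v)$ be the set of labels of finite paths starting at $v$. The cycle $q_0\to\dots\to q_{k+1}\to q_0$ can imitate the ray, and $q_{k-1}\to q_0$ can imitate each edge that leaves the ray. Hence
\begin{equation}\label{dom}
\foll(r_i)\subseteq\foll(q_{\,i\bmod(k+2)})\qquad\text{for all }i\in\N.
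\end{equation}
In particular $L(W_k)=\foll(q_0)\cup\dots\cup\foll(q_{k+3})$. To compute the follower set of a word it therefore suffices to read it from the vertices $q_i$.

\begin{lemma}\label{propLemma}
The subshift $W_k$ is mixing and non-sofic, and $10^{k-2}1$ is a synchronizing word.
\end{lemma}
\begin{proof}
The edges $q_{k+1}\to q_0$ and $q_{k+3}\to q_1$ close cycles of lengths $k+2$ and $k+3$. These lengths are coprime and the graph is strongly connected, so $W_k$ is mixing.

An edge labeled $1$ ends at $q_0$, at $q_1$ or at some $r_{t(k+2)}$. Among these vertices, $0^{k-2}1$ can be read only from $q_1$, and it leads to $q_0$. Thus every path labeled $10^{k-2}1$ ends at $q_0$, and this word is synchronizing.

It follows that $(10^{k-2}1)(0^k1)(0^{k+1}1)^t$ has the follower set $\foll(r_{t(k+2)})$. This set contains $(0^{k+1}1)^i0^{k-1}1$ if and only if $t+i\in S$. By the choice of $S$, different values of $t$ give different follower sets.
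\end{proof}

The next lemma says that the ray can be detected only after reading about $2k$ symbols, although there are only about $k$ vertices outside the ray.

\begin{lemma}\label{lateLemma}
If $w\in L(W_k)$ contains at least two ones, then either $\foll(w)=\foll(q_i)$ for some $i$, or $\foll(w)=\foll(r_i)$ for some $i\leq\abs{w}-2k-1$.
\end{lemma}
\begin{proof}
Write $w=pu$, where $p=0^e10^h1$. Reading $0^e$ from the vertices $q_i$ leads exactly to $q_e,\dots,q_{k+3}$. If $q_k$ is among these, then so is $q_{k+1}$. Since $\foll(r_0)\subseteq\foll(q_0)$ by~\eqref{dom}, we get
\[\foll(0^e1)=\begin{cases}\foll(q_0)\cup\foll(q_1)&\text{if }e\leq k+1,\\ \foll(q_1)&\text{if }e\in\{k+2,k+3\}.\end{cases}\]
The following table lists all the ways of reading $0^h1$ from $q_0$ or $q_1$, together with the terminal vertices.
\[\begin{array}{c|cccccc}
h&k-2&k-1&k&k+1&k+2&k+3\\ \hline
\text{from }q_0&-&q_0&r_0&q_0&-&q_1\\
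\text{from }q_1&q_0&r_0&q_0&-&q_1&-
\end{array}\]
The only columns with two entries contain $q_0$ and $r_0$, and $r_0$ appears in no other column. Using $\foll(r_0)\subseteq\foll(q_0)$ again, we find that $\foll(p)=\foll(v)$ for a vertex $v$, and that one of the following cases holds.
\begin{itemize}
\item $v=q_0$. Then $h\geq k-2$, so $\abs{p}\geq k$.
\item $v=q_1$. Then $h\geq k+2$, so $\abs{p}\geq k+4$.
\item $v=r_0$. Then $e\geq k+2$ and $h=k-1$, so $\abs{p}\geq2k+3$.
\end{itemize}
By (F3) we have $\foll(w)=\foll(v')$, where $v'$ is the end of the unique path from $v$ labeled $u$. The geodesics from $q_0$, $q_1$ and $r_0$ to $r_i$ have lengths $k+1+i$, $k+i$ and $i$, respectively. So if $v'=r_i$, then $\abs{w}\geq2k+1+i$ in each of the three cases.
\end{proof}

\begin{theorem}\label{mixThm}
For every $d\in\N$ there is a non-sofic mixing synchronized subshift $X\subseteq\{0,1\}^\Z$ such that
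\[n-d-3\leq f_X(n)\leq n-d\qquad\text{for all }n\geq2d+16.\]
\end{theorem}
\begin{proof}
Let $k=d+4$ and $X=W_k$. By Lemma~\ref{propLemma} this subshift is non-sofic and mixing, and it has a synchronizing word of length $k$. The lower bound now follows from Theorem~\ref{halfThm}.

Runs of zeros in $X$ have length at most $k+3$, so every word of length $n\geq2k+8=2d+16$ contains at least two ones. By Lemma~\ref{lateLemma} its follower set belongs to one of the $k+4$ vertices $q_i$ or to one of the $n-2k$ vertices $r_0,\dots,r_{n-2k-1}$. Hence $f_X(n)\leq n-k+4=n-d$.
\end{proof}

\section{Conclusions}

We have shown that the conjecture of French, Ormes and Pavlov fails at every length $n\geq4$, and that it holds once the threshold $n$ is lowered to $c\sqrt{n/\log_2 n}$ for any $c<2$ and all large $n$. By reversing configurations, the same statements hold for predecessor sets. A logarithmic gap remains in Corollary~\ref{mainCor}. For $n\leq3$ we have $\lceil2\sqrt n\,\rceil=n+1$, so by~\cite{FOP16} our upper bound is exact at these lengths.

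\begin{problem}
Is a subshift $X$ sofic whenever $f_X(n)<2\sqrt n$ for some $n$?
\end{problem}

Our transitive examples are much closer to the conjectured bound. Theorem~\ref{mixThm} gives $f_X(n)\leq n/2+8$ at the length $n=2d+16$. By Lemmas~\ref{deepLemma} and~\ref{geoLemma}, a transitive non-sofic subshift with $f_X(n)$ much smaller than $n$ could only have $n$-stable words of length close to $n$.

\begin{problem}
Is there a constant $c>0$ such that $f_X(n)\geq cn$ for all transitive non-sofic subshifts $X$ and all $n$?
\end{problem}

Finally, the subshift in Theorem~\ref{sqrtThm} depends on $n$. By Theorem~\ref{halfThm} a single non-sofic subshift with sublinear behavior at infinitely many lengths cannot be half-synchronized, and we do not know whether one exists at all.

\begin{problem}
Is there a non-sofic subshift $X$ with $\liminf_{n\to\infty}f_X(n)/n=0$?
\end{problem}

\end{document}
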